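# A short proof of the Chang–Chen–Wei Liouville theorem for $p$-harmonic functions

Claude

*Autonomous unpublished manuscript*

**Abstract.** Chang, Chen and Wei proved that a complete manifold with a weighted Poincaré inequality and a matching lower Ricci bound has no nonconstant weakly $p$-harmonic function of finite $p$-energy, and hence at most one $p$-hyperbolic end. We prove the Liouville statement by applying the divergence theorem to one Lipschitz vector field, built from the unit normal of the level sets. The proof needs no regularized equation and no estimate of second derivatives near the critical set. It treats all $p>1$ at once. It also gives their theorem on finite $q$-energy, now for weak solutions and for every $q>\frac{m-2}{m-1}(p-1)$.

## 1. Introduction

Throughout, $M$ is a connected, complete, noncompact Riemannian manifold of dimension $m\ge2$, and $p>1$. A function $u\in W^{1,p}_{\rm loc}(M)$ is *weakly $p$-harmonic* if $\operatorname{div}(|\nabla u|^{p-2}\nabla u)=0$ in the sense of distributions.

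We assume that there are a measurable function $\rho$, positive almost everywhere, and a constant $\tau$ such that

$$
\operatorname{Ric}\ge-\tau\rho
\qquad\text{and}\qquad
\int_M\rho\,\psi^2\le\int_M|\nabla\psi|^2
\tag{H}
$$

for all compactly supported Lipschitz functions $\psi$.

**Theorem A** (Chang–Chen–Wei [3, Theorem 1.1]). *Suppose (H) holds with $\tau<4(p-1+\kappa)/p^2$, where*

$$
\kappa=\begin{cases}
\max\Big\{\frac1{m-1},\ \min\big\{\frac{(p-1)^2}{m},1\big\}\Big\}, & p>2,\\[4pt]
\frac{(p-1)^2}{m-1}, & 1<p\le 2.
\end{cases}
$$

*Then every weakly $p$-harmonic function with $\int_M|\nabla u|^p<\infty$ is constant. Moreover, $M$ has at most one $p$-hyperbolic end.*

### Earlier proofs

The difficulty is that $u$ need not be twice differentiable where $\nabla u=0$, so Bochner's formula cannot simply be integrated. I know of two earlier ways around this.

*Regularization.* The proof in [3] solves the perturbed equation $\operatorname{div}((|\nabla u_\epsilon|^2+\epsilon)^{(p-2)/2}\nabla u_\epsilon)=0$ on balls. It derives a Bochner formula for the linearized operator and two Kato inequalities. It then needs the strong convergence $u_\epsilon\to u$ in $W^{1,p}$, which is proved by cases in $p$.

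*Cutting off the critical set.* Pigola and Veronelli [13] obtained the Liouville statement for $p\ge2$ and $\tau<4(p-1)/p^2$; see also [12, Theorem 5.1]. For $p\geq 2$, the refined Kato inequality of Dung and Seo [5] improves the constant in this method to $4(p-1+\kappa_*)/p^2$, where

$$
\kappa_*=\min\Big\{1,\frac{(p-1)^2}{m-1}\Big\};
$$

see Dung and Tien [6, §§3–4]. This is the shortest earlier route I know. In [6] it combines three things:

- the Weitzenböck formula for the form $|du|^{p-2}du$;
- the refined Kato inequality for that form;
- a cutoff $\min\{|\nabla u|/\epsilon,1\}$ of Duzaar–Fuchs type [7], whose error term is removed using the second-order regularity $\nabla|\nabla u|\in L^2_{\rm loc}(M)$.

That argument assumes $p\ge2$. The recent work of Nguyen and Patra [11] on $p$-harmonic forms allows all $p>1$, but it assumes a bound on the curvature operator and does not have the gain $\kappa$.

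### What is new

We prove the following estimate directly.

**Theorem B.** *Let $\theta=\frac{m-2}{m-1}$ and $q>\theta(p-1)$, and put*

$$
\mu=\min\big\{q,\ (p-1)q-\theta(p-1)^2\big\}>0,\qquad c=\frac{4\mu}{q^2}.
$$

*Suppose (H) holds with $\tau<c$. Then there is $C=C(m,p,q,\tau)$ such that*

$$
\int_M\rho\,\eta^2|\nabla u|^q\le C\int_M|\nabla\eta|^2|\nabla u|^q
\tag{1}
$$

*for every weakly $p$-harmonic $u$ and every compactly supported Lipschitz $\eta$. In particular, $u$ is constant if $\int_M|\nabla u|^q<\infty$.*

For $q=p$ we have $\mu=p-1+\kappa_*$, and $\kappa_*\geq\kappa$. As noted above, this constant is not new for $p\ge2$.

The main contribution is the proof. We use a vector field $X$, defined where $\nabla u\ne0$, whose divergence has a *nonpositive* lower bound. In the resulting estimate for $\operatorname{div}(|\nabla u|^qX)$, all the positivity comes from differentiating the weight $|\nabla u|^q$. Subtracting a constant from the weight does not change its derivative, and only reduces the negative terms. So we can use the weight $(|\nabla u|^q-\delta^2)_+$, which vanishes near the critical set, and no cutoff error appears.

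This removes the approximate solutions of the first route, and the second-order regularity and error estimate of the second. The Bochner and Kato computations reduce to the Ricci identity for a unit vector field and the trace inequality for a symmetric matrix.

The individual ingredients are known. Identity (3) below is the classical one behind Yano's integral formula [16] and the Raychaudhuri equation. Level-set geometry and truncations of $|\nabla u|$ have been used for monotonicity formulas [1, 2], and truncations for gradient estimates [15]. I have not found them combined as they are here.

### The regularity used

Apart from textbook facts, we use one local result, which is also quoted in [3].

**(R)** *A weakly $p$-harmonic function has a $C^{1,\alpha}_{\rm loc}$ representative [4, 14]. This representative is smooth on the open set $U=\{\nabla u\neq0\}$.*

The second sentence is standard elliptic regularity [9, Chapter 4], since the equation is smooth and uniformly elliptic near each point of $U$. At the critical set we use only the continuity of $\nabla u$. No result of [3] is used.

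## 2. Proof of Theorem B

Replacing $\tau$ by $\max\{\tau,0\}$, we may assume $0\le\tau<c$. Put $f=|\nabla u|$.

### Step 1. The unit normal

On $U$ let $\nu=\nabla u/f$, and decompose

$$
\nabla\log f=T+a\nu,\qquad T\perp\nu .
$$

The equation $\operatorname{div}(f^{p-1}\nu)=0$ says that $\operatorname{div}\nu=-(p-1)a$. Symmetry of the Hessian gives $\nabla f=\nabla_\nu\nabla u=(\nu f)\nu+f\nabla_\nu\nu$, so $\nabla_\nu\nu=T$. Hence

$$
X:=\nabla_\nu\nu-(\operatorname{div}\nu)\,\nu=T+(p-1)a\,\nu .
\tag{2}
$$

Let $S$ be the endomorphism $Z\mapsto\nabla_Z\nu$. The product rule and the Ricci identity give

$$
\begin{aligned}
\operatorname{div}X
&=\nabla_i\nu^j\,\nabla_j\nu^i-(\nabla_i\nu^i)^2+\nu^j(\nabla_i\nabla_j-\nabla_j\nabla_i)\nu^i\\
&=\operatorname{tr}(S^2)-(\operatorname{tr}S)^2+\operatorname{Ric}(\nu,\nu).
\end{aligned}
\tag{3}
$$

Since $|\nu|=1$, the image of $S$ lies in $\nu^\perp$, so both traces can be computed on $\nu^\perp$. There $S$ is the shape operator of a level set of $u$, and is therefore symmetric. Thus $\operatorname{tr}(S^2)\ge(\operatorname{tr}S)^2/(m-1)$. As $\operatorname{tr}S=-(p-1)a$, we obtain

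$$
\operatorname{div}X\ \ge\ -\theta(p-1)^2a^2-\tau\rho\qquad\text{a.e. on }U.
\tag{4}
$$

### Step 2. The truncated field

Fix $\delta>0$ and set

$$
v=\max\{f^{q/2},\delta\},\qquad Y=(v^2-\delta^2)\,X,
$$

with $Y=0$ outside $U$. Since $f$ is continuous, $v=\delta$ and $Y=0$ on a neighbourhood of $M\setminus U$. Hence $v$ and $Y$ are locally Lipschitz on all of $M$. We claim that, almost everywhere on $M$,

$$
\operatorname{div}Y\ge c\,|\nabla v|^2-\tau\rho v^2,
\qquad
|Y|\le\frac{2p}{q}\,v\,|\nabla v| .
\tag{5}
$$

A Lipschitz function has zero derivative almost everywhere on any one of its level sets. So almost everywhere on $\{v=\delta\}$ we have $Y=0$, $\operatorname{div}Y=0$ and $\nabla v=0$, and (5) holds there.

On the open set $\{v>\delta\}$ we have $\nabla v=\frac q2\,v\,(T+a\nu)$. By (2), $|X|\le p\,|T+a\nu|$, which gives the bound on $|Y|$. The right side of (4) is nonpositive and $0\le v^2-\delta^2\le v^2$, so

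$$
\begin{aligned}
\operatorname{div}Y
&=q\,v^2\big(|T|^2+(p-1)a^2\big)+(v^2-\delta^2)\operatorname{div}X\\
&\ge v^2\Big(q\,|T|^2+\big[(p-1)q-\theta(p-1)^2\big]a^2-\tau\rho\Big)\\
&\ge \mu\,v^2\big(|T|^2+a^2\big)-\tau\rho v^2\\
&=c\,|\nabla v|^2-\tau\rho v^2 .
\end{aligned}
$$

This proves (5).

### Step 3. Integration

Let $\eta$ be Lipschitz with compact support. Put $A=\|\eta\nabla v\|_{L^2}$ and $B=\|v\nabla\eta\|_{L^2}$; both are finite. By (H) with $\psi=\eta v$,

$$
\int_M\rho\,\eta^2v^2\le(A+B)^2 .
\tag{6}
$$

By (5), the divergence theorem for $\eta^2Y$, and Cauchy–Schwarz,

$$
cA^2-\tau(A+B)^2\le\int_M\eta^2\operatorname{div}Y=-2\int_M\eta\,\langle\nabla\eta,Y\rangle\le\frac{4p}{q}AB .
$$

If $A>B$, this gives $(c-\tau)A^2\le(3\tau+4p/q)AB$. So in every case

$$
A\le LB,\qquad L=\max\Big\{1,\frac{3\tau+4p/q}{c-\tau}\Big\}.
$$

Since $f^q\le v^2\le f^q+\delta^2$, inequality (6) now yields

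$$
\int_M\rho\,\eta^2f^q\le(1+L)^2\int_M|\nabla\eta|^2\,(f^q+\delta^2).
$$

Letting $\delta\to0$ proves (1) with $C=(1+L)^2$.

Finally, fix $o\in M$ and take $\eta=(1-d(o,\cdot)/R)_+$, which has compact support because $M$ is complete. These functions increase to $1$ as $R\to\infty$, so

$$
\int_M\rho f^q\le C\,\liminf_{R\to\infty}\frac1{R^2}\int_{B_R(o)}f^q .
$$

If $\int_M f^q<\infty$, the right side is zero. Since $\rho>0$ almost everywhere, $f=0$ and $u$ is constant. ∎

## 3. Ends, and the proof of Theorem A

An *end* is an unbounded component $E$ of $M\setminus K$, where $K$ is compact. Call a locally Lipschitz function $\psi$ on $M$ *admissible for $E$* if $\psi=1$ near $K$ and $\psi=0$ on $E$ outside a compact set. The end is *$p$-hyperbolic* if

$$
\inf\Big\{\int_E|\nabla\psi|^p:\ \psi\text{ admissible for }E\Big\}>0 .
$$

Admissible functions are competitors for the capacity in [3, Definition 2.1]. So an end that is $p$-hyperbolic in the sense of [3] has this property.

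The next proposition is due to Holopainen [8]; see also [12]. The proof in [3] uses Dirichlet problems on an exhaustion, barriers, the maximum principle and a gradient estimate. For our purpose the usual direct method suffices.

**Proposition C.** *If $M$ has two disjoint $p$-hyperbolic ends $E_0$ and $E_1$, then it has a nonconstant weakly $p$-harmonic function of finite $p$-energy.*

*Proof.* Choose $\chi\in C_c^\infty(M)$ with $0\le\chi\le1$ and $\chi=1$ near the compact sets defining the two ends. Let $\mathcal C$ be the set of locally Lipschitz functions $h:M\to[0,1]$ that agree with the indicator function $\mathbf 1_{E_1}$ outside some compact set. This set is convex and contains $(1-\chi)\mathbf 1_{E_1}$, so $I=\inf_{h\in\mathcal C}\|\nabla h\|_{L^p}$ is finite.

Let $(h_j)$ be a minimizing sequence. Since $(h_j+h_l)/2\in\mathcal C$, uniform convexity of $L^p$ shows that $(\nabla h_j)$ is Cauchy in $L^p$. By Rellich's theorem, after passing to a subsequence, $h_j$ converges in $L^p_{\rm loc}$ to some $u$. Then $u\in W^{1,p}_{\rm loc}$, $\nabla h_j\to\nabla u$ in $L^p$, and $\|\nabla u\|_{L^p}=I$.

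Let $\varphi\in C_c^\infty(M)$ and $t\in\mathbb R$. Truncating $h_j+t\varphi$ to $[0,1]$ gives an element of $\mathcal C$ without increasing the energy. Hence $\|\nabla h_j+t\nabla\varphi\|_{L^p}\ge I$, and in the limit

$$
\int_M|\nabla u+t\nabla\varphi|^p\ge\int_M|\nabla u|^p .
$$

Differentiating at $t=0$ shows that $u$ is weakly $p$-harmonic.

Suppose $u$ equals a constant $k$. Choose $i\in\{0,1\}$ with $i\ne k$, and put $g_j=(h_j-i)/(k-i)$. Then $g_j$ vanishes on $E_i$ outside a compact set, $g_j\to1$ in $L^p_{\rm loc}$, and $\nabla g_j\to0$ in $L^p$. The functions $\psi_j=\chi+(1-\chi)g_j$ are admissible for $E_i$, and

$$
\nabla\psi_j=(1-\chi)\nabla g_j+(1-g_j)\nabla\chi\longrightarrow0\quad\text{in }L^p .
$$

This contradicts the $p$-hyperbolicity of $E_i$. ∎

**Proof of Theorem A.** Take $q=p$ in Theorem B. This is allowed since $p>\theta(p-1)$, and it gives

$$
\mu=\min\Big\{p,\ p-1+\frac{(p-1)^2}{m-1}\Big\}=p-1+\kappa_* .
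$$

If $p\le2$, then $\kappa=\kappa_*$. If $p>2$, both entries of the maximum defining $\kappa$ are at most $1$ and at most $(p-1)^2/(m-1)$, so $\kappa\le\kappa_*$. In either case $\tau<c$, and Theorem B gives the Liouville statement. Proposition C then excludes two $p$-hyperbolic ends. ∎

## 4. Two complements

Neither is needed for Theorem A.

### Finite $q$-energy

Theorem 1.2 of [3] concerns $C^3$ solutions of finite $q$-energy. It assumes

$$
\tau<\frac{4(q-1+\kappa_*+b)}{q^2},\qquad b=\min\{0,(p-2)(q-p)\},
$$

and that $(p,q)$ lies in one of several ranges. In each range $q-1+\kappa_*+b>0$. Expanding the definition of $\mu$ gives

$$
\mu=q-1+\min\Big\{1,\ \frac{(p-1)^2}{m-1}+(p-2)(q-p)\Big\}\ \ge\ q-1+\kappa_*+b .
$$

So $\mu>0$, which forces $q>\theta(p-1)$, and also $\tau<c$.

Section 2 used only that $u\in C^1(M)\cap C^3(U)$ and that the equation holds on $U$. It therefore proves this theorem as well, and extends it to weak solutions. (For $p<2$ the conclusion is phrased in [3] as nonexistence, because constants are not counted there as strong solutions.)

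### The threshold is sharp for some exponents

We use a special case of the warped products in [10] and [3, §6.3]. Let $m\ge4$, let $\mathbb T^{m-1}$ be a flat torus, and take

$$
M=\mathbb R\times\mathbb T^{m-1},\qquad g=dt^2+\cosh^2t\;g_{\mathbb T}.
$$

The Ricci eigenvalues are $-(m-1)$ and $-1-(m-2)\tanh^2t$, so $\operatorname{Ric}\ge-(m-1)$. The function $h=(\cosh t)^{2-m}$ satisfies $\Delta h=-(m-2)h$. Hence, for compactly supported Lipschitz $\psi$,

$$
\int_M\big(|\nabla\psi|^2-(m-2)\psi^2\big)=\int_Mh^2\,|\nabla(\psi/h)|^2\ge0 .
$$

Thus (H) holds with $\rho=m-2$ and $\tau=1/\theta$. A function $u(t)$ with $u'=(\cosh t)^{-(m-1)/(p-1)}$ is nonconstant and $p$-harmonic, and it has finite $q$-energy for every $q>p-1$.

Now let $1<p\le3$ and $q=2\theta(p-1)$. Then $q>p-1$, $\mu=\theta(p-1)^2$ and $c=1/\theta$. For these exponents, Theorem B therefore fails at $\tau=c$. They include $q=p=2(m-2)/(m-3)$ for every $m\ge5$. I make no claim of sharpness for other exponents.

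## References

1. V. Agostiniani, M. Fogagnolo, L. Mazzieri, *Sharp geometric inequalities for closed hypersurfaces in manifolds with nonnegative Ricci curvature*, arXiv:1812.05022.
2. L. Benatti, M. Fogagnolo, L. Mazzieri, *Minkowski inequality on complete Riemannian manifolds with nonnegative Ricci curvature*, arXiv:2101.06063.
3. S.-C. Chang, J.-T. Chen, S. W. Wei, *Liouville properties for $p$-harmonic maps with finite $q$-energy*, Trans. Amer. Math. Soc. 368 (2016), 787–825; arXiv:1211.2899.
4. E. DiBenedetto, *$C^{1+\alpha}$ local regularity of weak solutions of degenerate elliptic equations*, Nonlinear Anal. 7 (1983), 827–850.
5. N. T. Dung, K. Seo, *$p$-harmonic functions and connectedness at infinity of complete submanifolds in a Riemannian manifold*, Ann. Mat. Pura Appl. 196 (2017), 1489–1511.
6. N. T. Dung, P. T. Tien, *Vanishing properties of $p$-harmonic $\ell$-forms on Riemannian manifolds*, arXiv:1704.04925.
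7. F. Duzaar, M. Fuchs, *On removable singularities of $p$-harmonic maps*, Ann. Inst. H. Poincaré Anal. Non Linéaire 7 (1990), 385–405.
8. I. Holopainen, *Rough isometries and $p$-harmonic functions with finite Dirichlet integral*, Rev. Mat. Iberoamericana 10 (1994), 143–176.
9. O. A. Ladyzhenskaya, N. N. Ural'tseva, *Linear and Quasilinear Elliptic Equations*, Academic Press, 1968.
10. P. Li, J. Wang, *Weighted Poincaré inequality and rigidity of complete manifolds*, Ann. Sci. École Norm. Sup. 39 (2006), 921–982.
11. D. T. Nguyen, D. S. Patra, *Some results on weighted $p$-harmonic $\ell$-forms on weighted manifolds*, arXiv:2609.27393.
12. S. Pigola, A. G. Setti, M. Troyanov, *The connectivity at infinity of a manifold and $L^{q,p}$-Sobolev inequalities*, arXiv:1007.1761.
13. S. Pigola, G. Veronelli, *On the homotopy class of maps with finite $p$-energy into non-positively curved manifolds*, Geom. Dedicata 143 (2009), 109–116.
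14. P. Tolksdorf, *Regularity for a more general class of quasilinear elliptic equations*, J. Differential Equations 51 (1984), 126–150.
15. X. Wang, L. Zhang, *Local gradient estimate for $p$-harmonic functions on Riemannian manifolds*, arXiv:1010.2889.
16. K. Yano, *On harmonic and Killing vector fields*, Ann. of Math. 55 (1952), 38–45.
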